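\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Covering and domination in random Cayley graphs]{Covering by translates and domination in random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a group $G$ of order $n$ and a random subset $S$ of size $m$, we consider how much of $G$ can be covered by $t$ translates of $S$, chosen after $S$ is known. Green asked whether $100\sqrt{n}$ translates typically cover $G$ when $n$ is prime and $m=\sqrt{n}$.

We show that the answer is negative, in every finite group: at least $c\sqrt{n\log n}$ translates are needed. Moreover, if $n^{1/2-o(1)}\le m=o(n)$, then with high probability the best $t$ translates cover $(1-e^{-mt/n}+o(1))n$ elements, which is what random translates achieve. The corresponding results hold for domination in the random Cayley graph $\mathcal{G}(G,p)$, in a range of $p$ which includes the threshold for diameter~2.
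\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ of order $n$ and a subset $S$ of $G$, the Cayley graph $\Gamma(G;S)$ has vertex set $G$ and joins each $g$ to $sg$ and $s^{-1}g$ for all $s\in S\setminus\{1\}$. We call a subset of a finite set \emph{$p$-random} if it contains each element independently with probability $p$. The model $\mathcal{G}(G,p)$ is obtained by taking $S$ to be $p$-random. Logarithms are natural, and all asymptotic statements are for $n\to\infty$, uniformly in the group.

A set of vertices \emph{dominates} its members and their neighbours. Thus a Cayley graph has diameter at most~2 exactly when the neighbourhood of the identity dominates every vertex. Christofides and Markstr\"om~\cite{CM1} showed that in $\mathcal{G}(G,p)$ this begins to happen when $p$ is of order $\sqrt{\log n/n}$. The constant depends on the group, and in~\cite{CM2} they found its possible values. Larger diameters are treated in~\cite{CMS}.

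These results concern one particular candidate for a dominating set. In this paper we ask what can be achieved at such densities if the set may be chosen freely once the graph is known. In its directed form this is the problem of covering $G$ by translates of $S$, that is, of finding a small set $T$ with $ST=G$. If $|S|=m$ then we need $|T|\ge n/m$, and the greedy argument of Lorentz~\cite{Lorentz} gives a cover with $|T|\le(1+\log m)n/m$. Erd\H{o}s~\cite{Erdos} used random sets to show that the logarithm can be necessary, and Bollob\'as, Janson and Riordan~\cite{BJR} studied the covering efficiency of random sets systematically.

The natural way to get a lower bound for random $S$ is a union bound over $T$, and it breaks down at $m=\sqrt n$. There are then $\exp(\Theta(m\log m))$ sets $T$ of size $100m$, while a single one of them, for example an interval in a cyclic group, can give a cover with probability $e^{-O(m)}$. Green~\cite[Problem 39]{Green} asked whether, for $n$ prime, $100\sqrt{n}$ translates of a random set of size $\sqrt n$ cover $\mathbb{Z}/n\mathbb{Z}$ with high probability. He noted that he could not decide this even with $1.01$ in place of $100$. To our knowledge the question has remained open. Our main result shows that no choice of translates does asymptotically better than a random one.

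\begin{theorem}\label{Profile}
Let $G$ be a group of order $n$ and let $S$ be a uniformly random subset of size $m$, where $n^{1/2-o(1)}\le m=o(n)$. Then with high probability, for all $1\le t\le n$,
\[ \max_{|T|=t}|ST|=\bigl(1-e^{-mt/n}+o(1)\bigr)n.\]
\end{theorem}

So the answer to Green's question is negative. For instance, $1.01\sqrt n$ translates cover less than $64\%$ of the group. We also prove a quantitative form, which reaches below $\sqrt{n}$ by a power of $n$, and a form for undirected graphs.

\begin{theorem}\label{Cover}
There is an absolute constant $c>0$ with the following property. Let $G$ be a group of order $n$, let $\eps=\eps(n)>0$, and let $S$ be a uniformly random subset of size $m$, where $n^{1/2-\eps}\le m\le n/3$. Then with high probability every $T$ with $ST=G$ satisfies
\[ |T|\ge c\min\Bigl\{\frac1\eps,\sqrt{\log n}\Bigr\}\frac nm.\]
\end{theorem}

\begin{theorem}\label{Domination}
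Let $G$ be a group of order $n$, let $\Gamma\in\mathcal{G}(G,p)$ and let $d$ be the degree of $\Gamma$. If $n^{-1/2-o(1)}\le p=o(1)$, then with high probability, for all $1\le t\le n$, the largest number of vertices dominated by $t$ vertices is $(1-e^{-dt/n}+o(1))n$. If $n^{-1/2}\le p\le1/2$, then with high probability every dominating set has at least $cp^{-1}\sqrt{\log n}$ vertices, where $c>0$ is an absolute constant.
\end{theorem}

Unlike the threshold for diameter~2, the answer in the first part depends on the group only through the degree. All three results follow from the more general Theorem~\ref{General}, which involves no group structure.

Let us explain how the union bound is avoided. We expose $S$ in rounds. Suppose that $A$ is the part exposed so far and put $U=G\setminus AT$. A new element $s$ covers $|sT\cap U|$ new points, so we would like to approximate the function $s\mapsto|sT\cap U|$ using only $o(m)$ bits of information about $T$. Sampling both $T$ and $U$ requires about $\sqrt n$ elements, which is too many. We sample only $T$. Each sampled element $g$ tells us about all the points of $Ag$. From the number of times a point is covered by the sample, we form an inclusion--exclusion estimate of whether it is covered at all. This estimate is very noisy at a single point, but its average over many points is accurate. It is biased at points which are covered many times, and a separate argument shows that these contribute little.

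Several ingredients come from elsewhere. Small samples, or fingerprints, are used to bound independence numbers of random Cayley graphs in~\cite{Alon,AP}, and sampling at a polynomially small rate is the basis of the bound of Katz and Trevisan~\cite{KT} for locally decodable codes. Our estimate is a truncated form of the Good--Toulmin estimator~\cite{GT} for the number of unseen species. The treatment of its bias is related to the deletion method of R\"odl and Ruci\'nski~\cite{RR}, and uses a greedy construction with bounded degrees as in the work of Morris and Saxton~\cite{MS}.

The paper is organised as follows. In Section~2 we state Theorem~\ref{General} and reduce it to two deterministic results. The first bounds the bias and is proved in Section~3. The second constructs the approximating functions and is proved in Section~4. In Section~5 we deduce Theorems~\ref{Profile}--\ref{Domination}.

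\section{Systems of maps and typical sets}

Let $V$ be a set of size $n$. A \emph{system} on $V$ is an indexed family $\Pi$ of at most $2n$ injective maps, each from a subset of $V$ into $V$, such that for all $s,x\in V$ at most two members of $\Pi$ send $s$ to $x$. For $A\subseteq V$ we write $\pi(A)$ for the image of the part of $A$ on which $\pi$ is defined. For $T\subseteq\Pi$ we put
\[ T(A)=\bigcup_{\pi\in T}\pi(A),\qquad U(A,T)=V\setminus T(A),\]
and we abbreviate $T(\{s\})$ to $T(s)$. We also write
\[ h_{A,T}(x)=|\{\pi\in T:x\in\pi(A)\}|,\qquad d_T=h_{V,T},\qquad \|T\|=\frac1n\sum_{x\in V}d_T(x).\]
Note that $\|T\|\le|T|$, with equality if the maps are permutations. For a function $w$ on $V$ and $B\subseteq V$, we write $w(B)=\sum_{x\in B}w(x)$.

\begin{theorem}\label{General}
There is an absolute constant $\delta>0$ with the following property. Let $\Pi$ be a system on a set $V$ of size $n$, suppose that
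\[ 2\le\Lambda\le\delta\sqrt{\log n}\qquad\text{and}\qquad n^{-1/2-\delta/\Lambda}\le p\le1/2,\]
and let $S$ be a $p$-random subset of $V$. Then, with probability $1-O(1/n)$, every $T\subseteq\Pi$ with $p|T|\le\Lambda$ satisfies
\[ |U(S,T)|\ge\bigl((1-p)^{\|T\|}-e^{-2\Lambda}\bigr)n.\]
\end{theorem}

We make no attempt to optimise the constants. Until the end of Section~4 we assume that $n$ is large, we take $K=2^{230}$ and $\delta=2^{-20}/K$, and we set
\[ R=n^{\delta/\Lambda},\quad \eta=e^{-4\Lambda},\quad J=10\lceil K\Lambda\rceil,\quad\rho=R^{-4},\quad L=\lceil n^{0.1}\rceil.\]
Thus $p\ge1/(R\sqrt n)$, and every $T$ under consideration has $|T|\le\Lambda R\sqrt n$. The estimator $\psi$ and its bias $b$ are the following functions on the non-negative integers:
\[ \psi(k)=\begin{cases}(1-1/\rho)^k&\text{if }k\le J,\\0&\text{if }k>J,\end{cases}\qquad
b(h)=\begin{cases}0&\text{if }h\le J,\\(1-\rho)^h\binom{h-1}{J}&\text{if }h>J.\end{cases}\]
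We will use the following observations.
\begin{itemize}
\item[(O1)] Each of $2^{21J}$, $1/\eta$ and $\log n$ is at most $R^{0.01}$.
\item[(O2)] $R^{5J}\le n^{0.01}$. In particular $R\le n^{0.001}$ and $|\psi|\le n^{0.01}$.
\item[(O3)] If $k$ is binomial with parameters $h$ and $\rho$, then $\E\psi(k)=\mathbf{1}_{h=0}+b(h)$. In particular $0\le b\le n^{0.01}$.
\end{itemize}
The first two hold because $\log R\ge\sqrt{\log n}\ge\Lambda/\delta$ and $J\le20K\Lambda$. For the third, we have $\E\psi(k)=(1-\rho)^h\sum_{i\le J}(-1)^i\binom hi$. Since $J$ is even, this sum equals $\binom{h-1}J$ when $h\ge1$.

Let $A\subseteq V$ and $W\subseteq\Pi$. A \emph{$j$-cluster over $W$} is a pair $(x,P)$, where $x\in V$ and $P$ is a $j$-element subset of $W$, such that the elements $\pi^{-1}(x)$ for $\pi\in P$ exist, are distinct and belong to $A$. These $j$ elements form the \emph{base} of the cluster. When $p\le R/\sqrt n$, we call $A$ \emph{typical} if it has the following properties.
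\begin{itemize}
\item[(P1)] $|A|\le2pn$.
\item[(P2)] For all $\pi,\pi_1,\pi_2\in\Pi$, there are at most $R^3$ elements $s\in V$ for which $\pi_1(s)$ and $\pi_2(s)$ are distinct elements of $\pi(A)$.
\item[(P3)] For every $3$-element set $P\subseteq\Pi$, there are at most $80$ points $x$ for which $(x,P)$ is a cluster.
\item[(P4)] For $j\in\{J/10,J\}$ and every $W\subseteq\Pi$, any family of $j$-clusters over $W$ with pairwise disjoint bases has at most $e^2np^j\binom{|W|}j+4|W|\log n$ members.
\end{itemize}
When $p>R/\sqrt n$ we will not need these properties, and we call every set typical. In both cases a subset of a typical set is typical.

\begin{lemma}\label{Typical}
A $p$-random subset of $V$ is typical with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
We may assume that $p\le R/\sqrt n$. Property (P1) follows from Chernoff's inequality. For the others we use the disjointness lemma of Erd\H{o}s and Tetali~\cite{ET}: if $(F_i)$ is a family of subsets of $V$ and $\mu\ge\sum_ip^{|F_i|}$, then a $p$-random set contains $t$ pairwise disjoint members of the family with probability at most $\mu^t/t!\le(e\mu/t)^t$.

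For (P2), fix $\pi,\pi_1,\pi_2$ and consider those sets $\{\pi^{-1}\pi_1(s),\pi^{-1}\pi_2(s)\}$ which are defined and have size two. Each meets at most two others, and we may take $\mu=R^2\ge np^2$. If (P2) fails for these maps, then the random set contains at least $R^3/3$ disjoint members of the family. This has probability at most $e^{-R^2}$, and there are at most $8n^3$ choices for the maps.

For (P3), fix $P$ and consider the possible bases of clusters $(x,P)$. Each meets at most six others, and we may take $\mu=n^{-0.4}\ge np^3$. More than $80$ of them would include $12$ disjoint ones. So (P3) fails with probability at most $8n^3n^{-4.8}$.

For (P4), fix $j$ and a non-empty $W$, and take $\mu=np^j\binom{|W|}j$. The failure probability is at most $n^{-4|W|}$, and the sum of this over $j$ and $W$ is $O(n^{-3})$.
\end{proof}

Theorem~\ref{General} rests on the next two results, the first of which is used to prove the second.

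\begin{theorem}\label{Bias}
Suppose that $p\le R/\sqrt n$, that $A$ is typical and that $p|T|\le\Lambda$. Then there is a set $A_0\subseteq A$ with $|A_0|\le\sqrt n/R^2$ such that
\[ \sum_{x\in V}b\bigl(h_{A\setminus A_0,T}(x)\bigr)\le\frac{\eta n}2.\]
\end{theorem}

\begin{theorem}\label{Family}
Let $A$ be typical and let $w:V\to[0,1]$. Then there is a family $\cF$ of at most $\exp(5pn\log n/R)$ functions $V\to[0,1]$, including the constant function $1$, with the following property. For every non-empty $T\subseteq\Pi$ with $p|T|\le\Lambda$, some convex combination $f$ of members of $\cF$ satisfies, with $U=U(A,T)$,
\begin{align}
f(s)&\ge\frac{w(T(s)\cap U)}{|T|}-\eta\qquad\text{for all }s\in V,\label{Lower}\\
f(V)&\le\frac1{|T|}\sum_{x\in U}w(x)d_T(x)+\eta n.\label{Upper}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{General}, assuming Theorem~\ref{Family}]
Let $r=\lceil1/\eta\rceil$ and define $q$ by $(1-q)^r=1-p$, so that $p/r\le q\le2p/r$. Write $S=B_1\cup\dots\cup B_r$, where the $B_i$ are independent $q$-random sets. Put $A_i=B_1\cup\dots\cup B_i$ for $0\le i\le r$.

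Fix $i\ge1$ and $w:V\to[0,1]$. Condition on a typical value of $A_{i-1}$, and let $\cF$ be the family which Theorem~\ref{Family} gives for $A_{i-1}$ and $w$. By Chernoff's inequality, each $f\in\cF$ satisfies
\begin{equation}\label{Chernoff}
f(B_i)\le qf(V)+\eta qn
\end{equation}
except with probability $\exp(-\eta^2qn/3)\le\exp(-\eta^3pn/6)$. By (O1) and (O2), the probability that \eqref{Chernoff} fails for some $f\in\cF$ is therefore at most $\exp(-n^{0.4})$. If it holds for all $f\in\cF$, then it holds for their convex combinations, and also $|B_i|\le2qn$. In that case, summing \eqref{Lower} over $s\in B_i$ and using \eqref{Upper}, we get
\begin{equation}\label{Step}
w\bigl(T(B_i)\cap U(A_{i-1},T)\bigr)\le q\sum_{x\in U(A_{i-1},T)}w(x)d_T(x)+4\eta q|T|n
\end{equation}
for every $T$ with $p|T|\le\Lambda$.

We next choose the weights. Let $\cD$ be the set of functions
\[ \hat d(x)=\frac\tau L\,|\{l\le L:x\in\pi_l(V)\}|,\]
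where $\pi_1,\dots,\pi_L\in\Pi$ and $\tau\le\min\{2n,\Lambda/p\}$ is a positive integer. Then $|\cD|\le(2n)^{L+1}$, and $0\le q\hat d\le2\Lambda/r<1$ for each $\hat d\in\cD$. By Lemma~\ref{Typical} and a union bound, with probability $1-O(1/n)$ all the $A_i$ are typical and \eqref{Step} holds for all $i$, all $T$ with $p|T|\le\Lambda$, and all weights $w=(1-q\hat d)^{r-i}$ with $\hat d\in\cD$. We assume from now on that this is so.

Let $T$ have size $\tau$, where $1\le\tau\le\Lambda/p$. Choosing $\pi_1,\dots,\pi_L$ independently and uniformly from $T$ shows that some $\hat d\in\cD$ satisfies
\[ \sum_x|\hat d(x)-d_T(x)|\le\tau n/\sqrt L\le\eta\tau n.\]
Put $w_i=(1-q\hat d)^{r-i}$ and $U_i=U(A_i,T)$. By \eqref{Step},
\[ w_i(U_i)\ge\sum_{x\in U_{i-1}}w_i(x)\bigl(1-qd_T(x)\bigr)-4\eta q\tau n\ge w_{i-1}(U_{i-1})-5\eta q\tau n.\]
Since $w_r=1$, $U_0=V$ and $rq\tau\le2\Lambda$, it follows that
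\[ |U(S,T)|\ge\sum_x\bigl(1-q\hat d(x)\bigr)^r-10\Lambda\eta n\ge\sum_x\bigl(1-qd_T(x)\bigr)^r-12\Lambda\eta n.\]
For an integer $0\le d\le\tau$ we have $0\le(1-q)^d-(1-qd)\le(q\tau)^2/2$, and hence $(1-qd)^r\ge(1-p)^d-2\Lambda^2\eta$. By convexity, $\sum_x(1-p)^{d_T(x)}\ge(1-p)^{\|T\|}n$. The result follows, because $(12\Lambda+2\Lambda^2)\eta\le e^{-2\Lambda}$ for $\Lambda\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{Bias}}

We will build a family of clusters which is well spread over $A$ and $T$. Property (P4) will force this family to be small, and its maximality will then bound the bias. Put
\[ \zeta=2^{-21J},\qquad H=R^5,\qquad\Delta=\lceil R^2\sqrt n\rceil,\qquad\Delta'=\lceil n^{0.4}\rceil.\]

Let $\cZ$ be a family of clusters over $T$. We call an element $s\in A$ \emph{saturated} if it lies in the bases of $\Delta$ members of $\cZ$. We call a pair $(s,\pi)\in A\times T$ \emph{saturated} if $\Delta'$ members $(x,P)$ of $\cZ$ have $s$ in their base and $\pi\in P$. We write $A_0$ for the set of saturated elements and put $A'=A\setminus A_0$.

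Starting from $\cZ=\emptyset$, we add new $j$-clusters over $T$ with $j\in\{J/10,J\}$, one at a time. A cluster $(x,P)$ with base $E$ may be added if, at that moment,
\begin{itemize}
\item $E\subseteq A'$,
\item no pair in $E\times P$ is saturated, and
\item $h_{A',T}(x)\le H$.
\end{itemize}
We stop when no cluster can be added. The bounds $\Delta$ and $\Delta'$ are never exceeded. Moreover, for each $x$ there is a set $Q_x\subseteq T$ of size at most $H$ such that $P\subseteq Q_x$ for all $(x,P)\in\cZ$. Indeed $A'$ only shrinks, so we may take $Q_x=\{\pi\in T:x\in\pi(A')\}$ at the moment when the first cluster at $x$ is added.

\begin{lemma}\label{FewClusters}
The final family satisfies $|\cZ|\le2\zeta n$.
\end{lemma}

\begin{proof}
Suppose not. Then for some $j\in\{J/10,J\}$, the family $\cZ_j$ of $j$-clusters in $\cZ$ has more than $\zeta n$ members. Define $\sigma$ by $\sigma^{j-1}=R^2/\sqrt n$. Since $51\le j\le J$, (O2) gives
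\[ n^{-0.01}\le\sigma\le n^{-0.4/J}\le R^{-6}.\]
Let $W$ be a $\sigma$-random subset of $T$.

Fix $(x,P)\in\cZ_j$ and condition on $P\subseteq W$. We bound the expected number of other clusters $(x',P')\in\cZ_j$ with $P'\subseteq W$ whose base meets the base of $(x,P)$. A given $P'$ lies in $W$ with conditional probability $\sigma^{j-|P\cap P'|}$.
\begin{itemize}
\item[(a)] There are at most $j\Delta$ relevant clusters with $P\cap P'=\emptyset$. They contribute at most $j\Delta\sigma^j\le2jR^4\sigma\le1$.
\item[(b)] There are at most $j^2\Delta'$ relevant clusters with $|P\cap P'|\in\{1,2\}$. They contribute at most $j^2\Delta'\sigma^{j-2}\le2j^2R^2n^{-0.09}\le1$.
\item[(c)] If $|P\cap P'|\ge3$, then by (P3) there are at most $80j^3$ possibilities for $x'$. Given $x'$ and $I=P\cap P'$, there are at most $H^{j-|I|}$ possibilities for $P'\subseteq Q_{x'}$. So these clusters contribute at most $80j^3(1+H\sigma)^j\le160j^3$.
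\end{itemize}
The total is at most $200j^3$.

Now keep each $(x,P)\in\cZ_j$ with $P\subseteq W$ independently with probability $1/(400j^3)$. Then discard every kept cluster whose base meets the base of another kept cluster. Each member of $\cZ_j$ survives with probability at least $\sigma^j/(800j^3)$, and the survivors are clusters over $W$ with disjoint bases. Taking expectations in (P4) gives
\[ \frac{\sigma^j\zeta n}{800j^3}\le e^2np^j\sigma^j\binom{|T|}j+4\sigma|T|\log n.\]
We divide by $\sigma^jn$ and use $p|T|\le\Lambda$ and $|T|\le\Lambda R\sqrt n$ to obtain
\[ \frac{2^{-21J}}{800J^3}\le e^2\Bigl(\frac{e\Lambda}j\Bigr)^j+\frac{4\Lambda\log n}R.\]
As $j\ge J/10\ge K\Lambda$, the first term on the right is at most $e^2(e/K)^{J/10}\le2^{-22J}$, which is less than half of the left hand side. By (O1) so is the second term, and we have a contradiction.
\end{proof}

From now on $A_0$ and $A'$ refer to the final family. By Lemma~\ref{FewClusters},
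\[ |A_0|\le J|\cZ|/\Delta\le n/\Delta\le\sqrt n/R^2.\]
It remains to bound the sum of $b(h_{A',T}(x))$.

Call a point $x$ \emph{exceptional} if there is an $s\in A$ for which one of the following holds: either $x=\pi(s)$ for some saturated pair $(s,\pi)$, or there is a $3$-cluster $(x,P)$ such that $(s,\pi)$ is saturated for all $\pi\in P$. Each $s$ belongs to at most $J\Delta/\Delta'\le n^{0.11}$ saturated pairs, and $|A|\le n^{0.51}$ by (P1). By (P3), the number of exceptional points is therefore at most
\[ n^{0.51}\bigl(n^{0.11}+80n^{0.33}\bigr)\le n^{0.85}.\]
By (O3) they contribute at most $n^{0.86}$ to the sum. If $h>H$ then $b(h)\le e^{-\rho h}h^J\le e^{-R}R^{5J}\le1/n$, so the points with $h_{A',T}(x)>H$ contribute at most $1$ in total. The points with $h_{A',T}(x)\le J$ contribute nothing.

Let $x$ be any other point, and put $h=h_{A',T}(x)$, so that $J<h\le H$. At most two maps send a given element to $x$. Hence we can choose at least $h/2$ maps $\pi\in T$ for which the elements $\pi^{-1}(x)$ are distinct and lie in $A'$. Among these maps, draw an arc from $\pi$ to $\pi'$ if the pair $(\pi^{-1}(x),\pi')$ is saturated. As $x$ is not exceptional, there are no loops and all out-degrees are at most $2$. Every subgraph of the underlying graph then has a vertex of degree at most $4$, so this graph is $5$-colourable and has an independent set of size at least $h/10$.

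If $P$ is a subset of this independent set of size $J/10$ or $J$, then $(x,P)$ satisfies all three conditions for being added. Since the process has stopped, $(x,P)\in\cZ$. Write $z(x)$ for the number of members of $\cZ$ at $x$. If $h\le20J$, then $z(x)\ge1$ and $b(h)\le2^{20J}$. If $h>20J$, then
\[ z(x)\ge\binom{\lceil h/10\rceil}J\ge\frac{(h/20)^J}{J!}\ge20^{-J}b(h).\]
In both cases $b(h)\le2^{20J}z(x)$. Altogether,
\[ \sum_xb(h_{A',T}(x))\le2^{20J}|\cZ|+n^{0.86}+1\le2^{1-J}n+n^{0.86}+1\le\frac{\eta n}2,\]
which proves Theorem~\ref{Bias}.

\section{Proof of Theorem~\ref{Family}}

Put $\ell=pn/R$, and note that $\ell\ge\sqrt n/R^2\ge L$. Apart from the constant function $1$, the family $\cF$ has members of two kinds.

The functions of the first kind are $s\mapsto w(T(s)\cap U(A,T))/|T|$, one for each $T\subseteq\Pi$ with $1\le|T|\le\ell$.

A function of the second kind is specified by sets $A_0\subseteq A$ and $X,Y\subseteq\Pi$ with $|A_0|\le\ell$, $|X|=L$ and $|Y|\le\ell$. Put $A'=A\setminus A_0$. Given $s\in V$, call a map $\pi\in\Pi$ \emph{ambiguous for $s$} if $\pi(A)$ contains at least two points of $X(s)$. For $x\in X(s)$, let $k(s,x)$ be the number of $\pi\in Y$ which are not ambiguous for $s$ and satisfy $x\in\pi(A')$. Define
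\[ g(s)=\frac1L\sum_{x\in X(s)}w(x)\psi(k(s,x)),\qquad f_{A_0,X,Y}=\min\{1,\max\{0,g\}\}.\]
We put all the functions $f_{A_0,X,Y}$ in $\cF$. Then
\[ |\cF|\le1+(2n+1)^\ell+(2n+1)^{3\ell}\le\exp(5\ell\log n),\]
as required.

Now let $T$ have size $\tau$, where $1\le\tau\le\Lambda/p$, and put $U=U(A,T)$. Since the maps are injective, every function $v$ on $V$ satisfies
\begin{equation}\label{DoubleCount}
\sum_{s\in V}\sum_{\pi\in T}v(\pi(s))=\sum_{x\in V}v(x)d_T(x),
\end{equation}
where undefined terms are omitted. If $\tau\le\ell$, it follows that the function of the first kind corresponding to $T$ satisfies \eqref{Lower} and \eqref{Upper}. This covers every $T$ when $p>R/\sqrt n$, since then $\Lambda/p\le\Lambda pn/R^2\le\ell$. So we may assume that $p\le R/\sqrt n$ and $\tau>\ell\ge L$.

Let $A_0$ be given by Theorem~\ref{Bias}. Let $X$ be a uniformly random $L$-element subset of $T$, and let $Y$ be an independent $\rho$-random subset of $T$. The formulae for $g$ and $f_{A_0,X,Y}$ make sense whatever the size of $Y$. Let $F=f_{A_0,X,Y}$ if $|Y|\le\ell$, and let $F=1$ otherwise. Then $f=\E F$ is a convex combination of members of $\cF$, and we will show that it has the required properties. By Markov's inequality,
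\begin{equation}\label{Oversize}
\Pr(|Y|>\ell)\le\frac{\rho\tau}\ell\le\frac{\Lambda}{R^3p^2n}\le\frac\Lambda R.
\end{equation}

Fix $s$ and condition on $X$. For $x\in X(s)$, let $h^*(s,x)$ be the number of $\pi\in T$ which are not ambiguous for $s$ and satisfy $x\in\pi(A')$. A map which is not ambiguous is counted for at most one $x$. So the variables $k(s,x)$, for $x\in X(s)$, are independent, and $k(s,x)$ is binomial with parameters $h^*(s,x)$ and $\rho$. Write $a(h)=\mathbf{1}_{h=0}+b(h)$. By (O3) the conditional expectation of $g(s)$ is
\[ \bar g(s)=\frac1L\sum_{x\in X(s)}w(x)\,a(h^*(s,x)),\]
and by (O2) its conditional variance is at most $n^{0.02}/L$. Hence
\begin{equation}\label{Noise}
\E|g(s)-\bar g(s)|\le n^{-0.04}.
\end{equation}

We first prove \eqref{Lower}. We have $a\ge0$, and $h^*(s,x)=0$ for $x\in U$. So $\bar g(s)$ is at least $w(X(s)\cap U)/L$, which lies in $[0,1]$. Therefore
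\[ F(s)\ge f_{A_0,X,Y}(s)\ge\frac{w(X(s)\cap U)}L-|g(s)-\bar g(s)|.\]
Each point of $T(s)$ belongs to $X(s)$ with probability at least $L/\tau$. Taking expectations and using \eqref{Noise} gives \eqref{Lower}.

We now prove \eqref{Upper}. For each $X$, property (P2) shows that there are at most $\tau L^2R^3\le n^{0.72}$ elements $s$ for which some member of $T$ is ambiguous. For these we use the bound $\bar g(s)\le n^{0.01}$. For every other $s$ we have $h^*(s,x)=h_{A',T}(x)$ for all $x\in X(s)$. Thus
\[ \bar g(V)\le\frac1L\sum_{s\in V}\sum_{\pi\in X}w(\pi(s))\,a\bigl(h_{A',T}(\pi(s))\bigr)+n^{0.73},\]
and averaging over $X$ and using \eqref{DoubleCount} gives
\[ \E\bar g(V)\le\frac1\tau\sum_{x\in V}w(x)d_T(x)\,a\bigl(h_{A',T}(x)\bigr)+n^{0.73}.\]
At most $|A_0|\tau\le\Lambda n/R$ points outside $U$ have $h_{A',T}(x)=0$. Since $w(x)d_T(x)\le\tau$, Theorem~\ref{Bias} now yields
\[ \E\bar g(V)\le\frac1\tau\sum_{x\in U}w(x)d_T(x)+\frac{\Lambda n}R+\frac{\eta n}2+n^{0.73}.\]
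Finally, $\bar g\ge0$ implies that $F\le\bar g+|g-\bar g|+\mathbf{1}_{|Y|>\ell}$. By \eqref{Oversize} and \eqref{Noise},
\[ f(V)\le\frac1\tau\sum_{x\in U}w(x)d_T(x)+\Bigl(\frac\eta2+\frac{2\Lambda}R+n^{-0.27}+n^{-0.04}\Bigr)n.\]
By (O1) and (O2) the bracket is at most $\eta$. This proves Theorem~\ref{Family}, and with it Theorem~\ref{General}.

\section{Proofs of Theorems~\ref{Profile}--\ref{Domination}}

We begin with the two results on translates. For these we take $V=G$ and let $\Pi$ consist of the permutations $\pi_g(s)=sg$, for $g\in G$. Identifying $g$ with $\pi_g$, we have $T(S)=ST$ and $\|T\|=|T|$. Put $p=(m+m^{2/3})/n$. With high probability a $p$-random set has at least $m$ elements, so we may couple it to contain a uniformly random set $S$ of size $m$. Lower bounds on the number of uncovered points then pass to $S$. If $m\ge n^{1/2-\eps}$, we put
\[ \Lambda=\delta\min\{1/\eps,\sqrt{\log n}\},\]
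so that $p\ge n^{-1/2-\delta/\Lambda}$.

\begin{proof}[Proof of Theorem~\ref{Cover}]
Take $c=\delta/2$. We have to show that $|T|\ge\Lambda n/(2m)$, and this is trivial if $\Lambda<2$. Otherwise Theorem~\ref{General} applies, since $p\le1/2$ for large $n$. If $p|T|\le\Lambda$, then $(1-p)^{|T|}\ge4^{-\Lambda}>e^{-2\Lambda}$, so $ST\ne G$. Hence every cover has $|T|>\Lambda/p\ge\Lambda n/(2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Profile}]
For any $S$ of size $m$, a uniformly random set $T$ of size $t$ leaves a given element uncovered with probability at most $(1-m/n)^t\le e^{-mt/n}$. This gives the lower bound.

For the upper bound we may take $\eps=o(1)$, so that $\Lambda\to\infty$. Since $p=(1+o(1))m/n=o(1)$, we have $(1-p)^t=e^{-mt/n}+o(1)$ uniformly in $t$. If $pt\le\Lambda$, the bound follows from Theorem~\ref{General}. If $pt>\Lambda$, then $e^{-mt/n}=o(1)$ and there is nothing to prove.
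\end{proof}

\begin{proof}[Proof of Theorem~\ref{Domination}]
Let $\alpha n$ be the number of $s\in G$ with $s^2=1$. For each $g\in G$ we take the map $\pi_g(s)=sg$, defined on $G$, and the map $\pi'_g(s)=s^{-1}g$, defined when $s^2\ne1$. These $2n$ maps form a system. Given a set $D$ of $t$ vertices, let $T$ consist of the maps $\pi_g$ and $\pi'_g$ with $g\in D$. Then $|T|=2t$ and $\|T\|=(2-\alpha)t$, and the set of vertices of $\Gamma(G;S)$ not dominated by $D$ is $U(S,T)\setminus D$.

Suppose first that $n^{-1/2-o(1)}\le p=o(1)$. By Chernoff's inequality, with high probability $d=(1+o(1))(2-\alpha)pn$. We apply Theorem~\ref{General} with $\Lambda$ tending to infinity slowly. If $2pt\le\Lambda$, then $t=o(n)$, and at least $(e^{-dt/n}-o(1))n$ vertices are not dominated by $D$. For larger $t$ this is trivial. As before, a random set $D$ shows that the bound is attained.

Suppose now that $n^{-1/2}\le p\le1/2$, and take $\Lambda=\delta\sqrt{\log n}$. With high probability, every $D$ with $2pt\le\Lambda$ has
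\[ |U(S,T)|\ge(4^{-\Lambda}-e^{-2\Lambda})n=n^{1-o(1)}>t,\]
and so is not a dominating set.
\end{proof}

\section{Conclusion and open problems}

Theorem~\ref{General} applies equally to the columns of any Latin square, and to translations of an interval of integers. For example, with high probability an $n^{-1/2}$-random subset of $\{1,\dots,n\}$ needs at least $\delta\sqrt{n\log n}$ translates to cover $\{1,\dots,n\}$. The set of squares has about the same size but needs only $O(\sqrt n)$.

We have not determined the order of the covering number at $m=\sqrt n$. It lies between $c\sqrt{n\log n}$ and $(1/2+o(1))\sqrt n\log n$, and we expect the upper bound to be the truth. Our proof stops at $\Lambda$ of order $\sqrt{\log n}$ because it needs a sampling rate $\rho$ which is exponentially small in $\Lambda$, while $\rho^{-J}$ has to remain a small power of $n$.

Finally, suppose that $m=n^\theta$ for a fixed $\theta<1/2$. Theorem~\ref{Cover} shows that the covering number exceeds $n/m$ by a factor which tends to infinity as $\theta$ tends to $1/2$. We do not know whether this factor tends to infinity with $n$ for every fixed $\theta>0$.

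\end{document}
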